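\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A formula for positive harmonic interpolation]{An explicit formula for interpolation by positive harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Blasi and
Nicolau describing the separated interpolating sequences for positive
harmonic functions in the disc.
\end{abstract}

\maketitle

\section{Introduction}

Write $h^+$ for the set of positive harmonic functions on the unit
disc $\D$. If the hyperbolic distance is normalized as
\begin{equation*}
\beta(z,w)=\log_2\frac{1+\rho(z,w)}{1-\rho(z,w)},\qquad
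\rho(z,w)=\left|\frac{z-w}{1-\bar wz}\right|,
\end{equation*}
then Harnack's inequality takes the form
\begin{equation}\label{harnack}
|\log_2u(z)-\log_2u(w)|\le\beta(z,w),\qquad u\in h^+,\quad z,w\in\D.
\end{equation}
One may ask on which sets this restriction on the values of $u$ is
the only one, up to a loss in the Lipschitz constant. Following
D.~Blasi and A.~Nicolau \cite{BlN}, we say that $\{z_n\}\subset\D$ is
\emph{interpolating for $h^+$} if, for some $\varepsilon>0$, every
sequence of positive numbers $\{w_n\}$ with
\begin{equation}\label{comp}
|\log_2w_n-\log_2w_m|\le\varepsilon\beta(z_n,z_m)\qquad\text{for all }n,m
\end{equation}
is of the form $w_n=u(z_n)$ with $u\in h^+$. The sequence $\{z_n\}$ is
\emph{separated} if the distances $\beta(z_n,z_m)$, $n\ne m$, have a
positive lower bound. Our purpose is to give a simple proof of the
following result.

\begin{thm}[Blasi and Nicolau]\label{main}
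Let $\{z_n\}\subset\D$ be separated. Then $\{z_n\}$ is interpolating
for $h^+$ if and only if, for some $M>0$ and $0<\alpha<1$,
\begin{equation}\label{dens}
\#\{k\colon\beta(z_k,z_n)\le l\}\le M2^{\alpha l},\qquad n,l=1,2,\dots
\end{equation}
\end{thm}

Separation alone gives (\ref{dens}) with $\alpha=1$. Note that only
discs centered at points of the sequence are tested. Allowing
arbitrary centers gives a strictly stronger condition
\cite[Section~4]{BlN}, which governs interpolation in the Bloch space
\cite{BN} and by analytic self-maps of the disc \cite{MMN}.

The only earlier proof of Theorem~\ref{main} known to us is the one in
\cite{BlN}. There, necessity comes from Hall's Lemma. Sufficiency
combines Farkas' Lemma, a stopping time construction of disjoint
subsets of the circle, and the description of the interpolating
sequences for bounded harmonic functions \cite{CG}. We use none of
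these, nor Carleson's interpolation theorem. Our tools are the mean
value property, Harnack's inequality and compactness principle, and
the Poisson formula.

Here is an outline. Necessity follows by averaging over a hyperbolic
disc. For sufficiency we take finitely many points $z_k=x_k+iy_k$ in
the upper half-plane, write $P[\,\cdot\,]$ for the Poisson integral,
and proceed in three steps.

\medskip

1. For a small $\eta>0$ we form a partition of unity on the real line,
\begin{equation}\label{theta}
\theta_k=\frac{a_k}{\sum_ja_j},\qquad\text{where}\quad
a_k(t)=\frac{y_k^{2-2\eta}}{|t-z_k|^2}.
\end{equation}
Condition (\ref{dens}) forces $P[\theta_k](z_n)$ to decay
exponentially in $\beta(z_k,z_n)$. As a result,
$V=P[\sum w_k\theta_k]$ takes the value $w_n$ at $z_n$ up to a
relative error $O(\varepsilon)$.

\medskip

2. We write down rational functions $f_k$ such that
$f_k(z_n)=\delta_{kn}$ and $|f_k|\le C\theta_k$ on the line.

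\medskip

3. The solution is
\begin{equation}\label{formula}
u=V+\sum_k\bigl(w_k-V(z_k)\bigr)\re f_k .
\end{equation}
It is positive because, on the line, the $k$-th correction is at most
$C\varepsilon w_k\theta_k$ in modulus. Note that it depends linearly
on the data.

\medskip

Several ideas are borrowed. The test values in the proof of necessity
come from \cite{BlN}, and so does the plan of spreading the data over
the boundary and then correcting the error. Our Lemma~\ref{moment}
plays the role of the stopping time lemma of that paper. Normalized
inverse distance weights like (\ref{theta}) go back to D.~Shepard
\cite{Sh}. The functions $f_k$ are modeled on those of P.~Beurling
(see \cite{C}) and on P.~Jones' interpolation formula \cite{J}; see
also \cite{VGK}, \cite{V} and \cite{NOS}. What we add is the choice
(\ref{theta}), for which a single estimate, Lemma~\ref{basic}, yields
both Step~1 and Step~2.

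Necessity is proved in Section~\ref{nec} and sufficiency in
Section~\ref{suf}. Throughout, $D(a,r)=\{z\colon\beta(z,a)<r\}$, and
$0<s\le1$ is fixed so that $\beta(z_n,z_m)\ge2s$ for $n\neq m$. Thus
the discs $D_k=D(z_k,s)$ are pairwise disjoint.

\section{Necessity}\label{nec}

Let $d\sigma=(1-|z|^2)^{-2}\,dx\,dy$ be the invariant area. A disc
$D(a,r)$ has area $\frac\pi4(2^r-2+2^{-r})\le2^r$. The
$\sigma$-average of a harmonic function over $D(a,r)$ is its value at
$a$, as one sees by moving $a$ to the origin.

Let $\{z_k\}$ be separated and interpolating for $h^+$. We may
decrease its constant $\varepsilon$, so assume $\varepsilon<1$. Fix
$n$. By the triangle inequality the values
$w_k=2^{\varepsilon\beta(z_k,z_n)}$ satisfy (\ref{comp}), so they are
taken by some $u\in h^+$, and $u(z_n)=1$. For $j\ge1$ let
$A_j=\{k\colon j-1\le\beta(z_k,z_n)\le j\}$. The discs $D_k$,
$k\in A_j$, are disjoint, lie in $D(z_n,j+1)$, and all have the same
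area $c=c(s)>0$. Hence
\begin{equation*}
c\,2^{\varepsilon(j-1)}\,\#A_j\le\sum_{k\in A_j}\int_{D_k}u\,d\sigma
\le\int_{D(z_n,j+1)}u\,d\sigma\le2^{j+1}.
\end{equation*}
So $\#A_j\le4c^{-1}2^{(1-\varepsilon)j}$. Summing over $1\le j\le l$
gives (\ref{dens}) with $\alpha=1-\varepsilon$ and with $M$
independent of $n$ and $l$.\qed

\section{Sufficiency of Condition (\ref{dens})}\label{suf}

The problem is conformally invariant, so we move it to the upper
half-plane. There $\rho(z,w)=|z-w|/|z-\bar w|$, the invariant area is
a multiple of $y^{-2}\,dx\,dy$, and
\begin{equation*}
P[v](z)=\frac1\pi\int_\Rr\frac{y}{|t-z|^2}\,v(t)\,dt,\qquad z=x+iy.
\end{equation*}
Recall that a bounded harmonic function which is continuous on
$\{y\ge0\}$ is the Poisson integral of its boundary values.

It is enough to treat finite sequences, with an $\varepsilon$ that
depends only on $M$, $\alpha$ and $s$. Indeed, if $u_N$ is positive,
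harmonic and solves the problem on the first $N$ points, then
$u_N(z_1)=w_1$ for all $N$. By Harnack's principle a subsequence
converges to a positive harmonic function, which solves the whole
problem. So from now on there are finitely many points
$z_k=x_k+iy_k$, and the positive constants $C,C_1,C_2$ depend only on
$M$, $\alpha$ and $s$.

We shall measure distances by means of
\begin{equation*}
K(z,w)=\frac{|z-\bar w|^2}{\im z\,\im w}=\frac4{1-\rho(z,w)^2}
=2^{\beta(z,w)}+2+2^{-\beta(z,w)},
\end{equation*}
so that $2^\beta\le K\le4\cdot2^\beta$. Put $K_{nk}=K(z_n,z_k)$ and
\begin{equation*}
\eta=(1-\alpha)/4\in(0,1/4).
\end{equation*}
Since $3\eta-1=-\alpha-\eta$, grouping the points with
$l-1\le\beta(z_k,z_n)<l$ and using (\ref{dens}) gives
\begin{equation}\label{sum}
\sum_kK_{nk}^{3\eta-1}\le\sum_{l\ge1}M2^{\alpha l}\,2^{-(\alpha+\eta)(l-1)}\le C
\qquad\text{for every }n.
\end{equation}

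\subsection{First Step}
Define $a_k$ and $\theta_k$ by (\ref{theta}), and let
\begin{equation*}
F_k(z)=\frac{i\,y_k^{1-2\eta}}{z-\bar z_k}.
\end{equation*}
The real part of $F_k$ is bounded and positive on $\{y\ge0\}$, and
equals $a_k$ on $\Rr$. Hence
\begin{equation}\label{poisson}
P[a_k](z)=\re F_k(z)=y_k^{1-2\eta}\,\frac{y+y_k}{|z-\bar z_k|^2}.
\end{equation}
The change of variable $z\mapsto(z-x_n)/y_n$ preserves distances and
Poisson integrals. It multiplies every $a_k$ by the same factor
$y_n^{2\eta}$, and so it preserves the $\theta_k$. In the proofs of
the next two lemmas we may therefore assume that $z_n=i$.

\begin{lem}\label{basic}
For every $n$,
\begin{equation*}
\sum_kK_{nk}^{\eta}\,P[a_k](z_n)\le Cy_n^{-2\eta}.
\end{equation*}
\end{lem}

\begin{proof}
Let $z_n=i$, so that $K_{nk}=|z_k+i|^2/y_k$. By (\ref{poisson}) the
sum equals
\begin{equation*}
\sum_ky_k^{-2\eta}K_{nk}^{\eta-1}+\sum_ky_k^{1-2\eta}K_{nk}^{\eta-1}.
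\end{equation*}
Since $1/y_k\le K_{nk}$, the first sum is bounded by (\ref{sum}). The
second is $\sum g(z_k)$, where $g(z)=y^{1-2\eta}K(z,i)^{\eta-1}$. On
$D_k$ we have $y\ge y_k/2$, by (\ref{harnack}) applied to $\im z$, and
$K(z,i)\le8K_{nk}$, by the triangle inequality. So $g(z_k)\le16g$ on
$D_k$. These discs are disjoint and have the same invariant area,
whence
\begin{align*}
\sum_kg(z_k)\le C\iint_{y>0}g\,\frac{dx\,dy}{y^2}
&=C\int_0^\infty y^{-3\eta}\int_\Rr\frac{dx}{(x^2+(1+y)^2)^{1-\eta}}\,dy\\
&\le C\int_0^\infty y^{-3\eta}(1+y)^{2\eta-1}\,dy .
\end{align*}
The integrals converge because $0<\eta<1/4$.
\end{proof}

\begin{lem}\label{moment}
For every $n$,
\begin{equation*}
\sum_kK_{nk}^{\eta/4}\,P[\theta_k](z_n)\le C_1.
\end{equation*}
\end{lem}

\begin{proof}
Let $z_n=i$, so that $a_n(t)=1/(1+t^2)$. Any two positive numbers $X$
and $a$ satisfy $X\le a^{-1/3}+aX^4$, since $X>a^{-1/3}$ implies
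$aX^3>1$. Take $X=K_{nk}^{\eta/4}$ and $a=a_n(t)$, multiply by
$\theta_k(t)$ and sum over $k$. As $\sum\theta_k=1$ and
$a_n\theta_k=\theta_na_k\le a_k$, we get
\begin{equation*}
\sum_kK_{nk}^{\eta/4}\,\theta_k(t)\le(1+t^2)^{1/3}+\sum_kK_{nk}^\eta\,a_k(t).
\end{equation*}
Now integrate against $dt/(\pi(1+t^2))$. The first term on the right
is integrable, and Lemma~\ref{basic} bounds the integral of the second.
\end{proof}

\subsection{Second Step}
The next lemma provides the functions that will remove the error.

\begin{lem}\label{beurling}
There are rational functions $f_n$, bounded on $\{y\ge0\}$, such that
$f_n(z_n)=1$, $f_n(z_k)=0$ for $k\ne n$, and
\begin{equation*}
|f_n(t)|\le C_2\,\theta_n(t),\qquad t\in\Rr.
\end{equation*}
\end{lem}

\begin{proof}
Let $F=\sum_kF_k$ and $B_n(z)=\prod_{k\ne n}(z-z_k)/(z-\bar z_k)$, and
set
\begin{equation*}
f_n(z)=\frac{B_n(z)}{B_n(z_n)}\left(\frac{2iy_n}{z-\bar z_n}\right)^2
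\frac{\re F(z_n)}{F(z)-i\im F(z_n)}.
\end{equation*}
Since $\re F>0$ on $\{y\ge0\}$, this rational function has no poles
there, and it takes the required values at the points $z_k$.

By separation, $4/K_{nk}=1-\rho(z_n,z_k)^2\le q$ for $k\neq n$, where
$q=q(s)<1$. Using $1-x\ge e^{-x/(1-q)}$ for $0\le x\le q$, and then
(\ref{sum}), we obtain
\begin{equation*}
|B_n(z_n)|^2=\prod_{k\ne n}\Bigl(1-\frac4{K_{nk}}\Bigr)
\ge\exp\Bigl(-\frac4{1-q}\sum_k\frac1{K_{nk}}\Bigr)\ge\frac1C .
\end{equation*}
By (\ref{poisson}) and Lemma~\ref{basic},
$\re F(z_n)\le Cy_n^{-2\eta}$. For real $t$ we have $|B_n(t)|=1$ and
$|F(t)-i\im F(z_n)|\ge\re F(t)=\sum_ja_j(t)$. Therefore
\begin{equation*}
|f_n(t)|\le C_2\,\frac{y_n^2}{|t-z_n|^2}\,\frac{y_n^{-2\eta}}{\sum_ja_j(t)}
=C_2\,\theta_n(t).
\end{equation*}
In particular $f_n$ is bounded on $\Rr$. So it has no pole at infinity
either, and it is bounded on $\{y\ge0\}$.
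\end{proof}

\subsection{Third Step}
Choose $\varepsilon=\lambda\eta/4$, where
$\lambda=\min\{1,1/(2C_1C_2)\}$, and let the positive numbers $w_k$
satisfy (\ref{comp}). Bernoulli's inequality gives
$X^\lambda-1\le\lambda X$ for $X>0$, so
\begin{equation*}
\left|\frac{w_k}{w_n}-1\right|\le2^{\varepsilon\beta(z_k,z_n)}-1
\le K_{nk}^{\lambda\eta/4}-1\le\lambda K_{nk}^{\eta/4}.
\end{equation*}
Let $v=\sum w_k\theta_k$, a bounded, positive, continuous function on
$\Rr$, and let $V=P[v]$. Since $\sum_kP[\theta_k]=1$,
Lemma~\ref{moment} yields
\begin{equation}\label{error}
|w_n-V(z_n)|\le\sum_k|w_n-w_k|\,P[\theta_k](z_n)\le\lambda C_1w_n\le\frac{w_n}{2C_2}.
\end{equation}
Define $u$ by (\ref{formula}). It is bounded, harmonic and continuous
on $\{y\ge0\}$, and $u(z_n)=w_n$ for every $n$. On the real line,
(\ref{error}) and Lemma~\ref{beurling} give
\begin{equation*}
u\ge v-\sum_k\frac{w_k}{2C_2}\,C_2\,\theta_k=\frac v2 .
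\end{equation*}
Hence $u\ge V/2>0$ in the half-plane. Since $\varepsilon$ depends only
on $M$, $\alpha$ and $s$, Theorem~\ref{main} is proved.\qed

\end{document}
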